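\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,cmll}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\nT}{\overline{\mathrm{T}}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\La}{\mathcal{L}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACT}{\mathsf{ACT}}
\newcommand{\GCT}{\mathsf{GCT}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\Bv}{\mathrm{Bv}}

\begin{document}
\title[Compositional truth without contraction]{Compositional transparent truth\\ without contraction is conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study type-free theories of truth with the unrestricted T-schema, Tarski's compositional axioms for all sentences and all logical constants, and induction rules for all formulas. We first show that, if contraction is restricted to truth-free formulas, such a theory is conservative over every extension of Peano arithmetic. This holds even with distribution and with every transfinite induction available in the base theory. Next, we show that one further quantifier law, confinement, raises the arithmetical strength to exactly that of $\mathsf{PKF}$, and to exactly that of $\mathsf{KF}$ if transfinite induction below $\varepsilon_0$ is present. Finally, we answer a question of Nicolai on restricted initial sequents. There, compositional truth with full induction proves exactly what is provably true at a finite stage of Kripke's construction. Consequently it is conservative, and cuts on formulas containing the truth predicate are eliminable.
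\end{abstract}

\maketitle

\section{Introduction}

A truth predicate is \emph{transparent} if $\vphi$ and $\T\corn{\vphi}$ can replace one another in every context. One also wants it to be \emph{compositional}, so that laws such as
\[
\forall x\,\bigl(\Sent(x)\to(\T(\dot\neg x)\lra\neg\T x)\bigr)
\]
are provable as single sentences, and one wants to use it in \emph{induction}. The Liar rules out this combination in classical logic. Even when paradox is avoided by typing, the last two demands have a cost. Compositional truth alone is conservative over Peano arithmetic $\PA$ \cite{KKL,Lei}, but with induction, even for bounded formulas, it proves the consistency of $\PA$ \cite{LW}. This is the basis of the conservativeness argument against deflationism \cite{Sha,Ket}, and of the reply that induction is to blame \cite{Fie}.

The familiar nonclassical theories do not change the picture. The theory $\mathsf{PKF}$, which has no conditional of its own, is as strong as ramified truth below $\omega^\omega$ \cite{HH}. With the conditional of $\mathsf{HYPE}$ added outside the scope of $\T$, it reaches the classical Kripke--Feferman theory $\mathsf{KF}$ \cite{FND}. In \L ukasiewicz logic, transparent truth with induction becomes inconsistent once the compositional axioms are added \cite{HPS}.

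There remain the structural rules. Nicolai \cite{Nic} restricts initial sequents to truth-free formulas,\footnote{The same restriction is studied for definitional reflection in \cite{SH}. A compositional non-reflexive theory is developed in \cite{NR}.} and obtains cut elimination and conservativity for the disquotational rules over arithmetic without induction. He closes by asking what happens when compositional rules and induction are added. He also notes that the counterexamples to Halbach's cut-elimination argument for compositional truth \cite{Hal,Lei} need two things: contraction, and initial sequents containing $\T$.

In this paper we show that giving up either of the two yields conservativity, with no restriction on types or on the formulas used in induction. The main case is contraction, since there the compositional laws remain available as quantified biconditionals. For a base theory $\B\supseteq\PA$ we define a theory $\ACT[\B]$ of \emph{affine compositional truth}. It is classical on truth-free formulas. For all formulas it has identity, cut, weakening, involutive negation, a conditional with modus ponens and the deduction theorem, and distribution. It has the full T-schema, the compositional axioms without type restrictions, and rules of ordinary and transfinite induction for all formulas.

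\begin{thm}\label{thm:main}
For every base theory $\B$, the theory $\ACT[\B]$ is conservative over $\B$.
\end{thm}

So transparency, compositionality and induction are together compatible with conservativity. This is not because the absence of contraction makes any theory of truth weak. Consider the law of \emph{confinement}
\begin{equation}\tag{conf}
\forall x(\vphi\vee\psi)\Ra\vphi\vee\forall x\psi\qquad(x\text{ not free in }\vphi),
\end{equation}
where $\vee$ is additive disjunction. Let $\ACT^c_0$ be $\ACT[\PA]$ with confinement and without transfinite induction. Let $\ACT^c_{\varepsilon_0}$ add to it the rule of transfinite induction for each proper initial segment of the standard ordering of type $\varepsilon_0$.

\begin{thm}\label{thm:conf}
The arithmetical theorems of $\ACT^c_0$ are those of arithmetical comprehension iterated below $\omega^\omega$, that is, those of $\mathsf{PKF}$. The arithmetical theorems of $\ACT^c_{\varepsilon_0}$ are those of arithmetical comprehension iterated below $\varepsilon_0$, that is, those of $\mathsf{KF}$.
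\end{thm}

Without confinement both theories are subtheories of $\ACT[\PA]$. A single quantifier law therefore accounts for the whole distance between $\PA$ and $\mathsf{KF}$. Our third result answers Nicolai's question. It concerns the theory $\GCT[\B]$ of \emph{grounded compositional truth}, which has contraction, restricted initial sequents, compositional rules and full induction.

\begin{thm}\label{thm:gct}
In $\GCT[\B]$, the induction rules and all cuts on formulas containing $\T$ are eliminable. Every sequent derivable in $\GCT[\B]$ is derivable in $\ACT[\B]$, and $\GCT[\B]$ is conservative over $\B$.
\end{thm}

Several ideas in the proofs are inherited. That cut reduction without contraction shrinks proofs, whatever the cut formula, is due to Gri\v{s}in \cite{Gri}; see also \cite{Can03}. Our weights are a transfinite version of the measure in \cite{NPT}. The closest precedent for the treatment of induction is the truth-free arithmetic without contraction studied by Ghosh \cite{Gho}, following Beklemishev and Shamkanov \cite{BS}. There, cut elimination with an $\omega$-rule bounds the provably recursive functions. Our use of the disjunction property to handle distribution is in the spirit of Slaney's metacompleteness arguments \cite{Sla}, and the finite stages in \S\ref{sec:gct} are a simple form of Cantini's asymmetric interpretation \cite{Can89}. An analogue of Theorem \ref{thm:main} is known for intuitionistic fixed points \cite{Ara}, but it is limited to strictly positive definitions and so excludes the truth clause for the conditional. We know of no earlier determination of the strength of a contraction-free theory of compositional truth with induction.

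\subsection*{Plan and structure of the paper}

Section \ref{sec:act} defines $\ACT[\B]$. Section \ref{sec:red} proves a reduction lemma for an infinitary calculus (Lemma \ref{lem:red}). The lemma applies to any derivability relation satisfying two local conditions, and so it can be used twice. In \S\ref{sec:cons} it is applied to a relation definable in the base theory, which gives Theorem \ref{thm:main}. In \S\ref{sec:conf} it is applied to a relation defined by transfinite recursion, which gives the upper bounds of Theorem \ref{thm:conf}; the matching lower bounds follow. Section \ref{sec:gct} treats restricted initial sequents.

\section{Compositional truth without contraction}\label{sec:act}

Let $\La$ be the language of arithmetic with finitely many further primitive recursive function symbols, enough for the operations on syntax and on ordinal notations used below. $\PA$ is formulated in $\La$. A \emph{base theory} is any extension $\B$ of $\PA$ in $\La$.

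Formulas of $\La_\T$ are built from the literals $s=t$, $s\neq t$, $\T t$, $\nT t$ by the multiplicative connectives $\otimes,\parr$, the additive connectives $\wedge,\vee$, and $\forall,\exists$. Negation $\neg\vphi$ exchanges $=$ with $\neq$, $\T$ with $\nT$, $\otimes$ with $\parr$, $\wedge$ with $\vee$, and $\forall$ with $\exists$. We put
\[
\vphi\to\psi:=\neg\vphi\parr\psi,\qquad \vphi\lra\psi:=(\vphi\to\psi)\wedge(\psi\to\vphi),\qquad \Bv(\vphi):=\vphi\vee\neg\vphi .
\]
An \emph{$\La$-formula} is a formula without $\T,\nT$. In $\B$, the connectives $\otimes$ and $\parr$ are read as $\wedge$ and $\vee$. A \emph{sequent} is a finite multiset of formulas, read disjunctively, and $\Gamma\Ra\Delta$ abbreviates $\neg\Gamma,\Delta$.

We fix a standard coding. Dotted symbols denote syntactic operations on codes, and the term $\corn{\vphi(\dot{\vec x})}$ denotes the code of the result of substituting the numerals of $\vec x$ in $\vphi$. The term $\mathrm{sub}(x,v,y)$ denotes the result of substituting the numeral of $y$ for the variable $v$ in $x$. We use $\La$-formulas $\Sent(x)$ (sentence of $\La_\T$), $\mathrm{Fml}(x,v)$ (formula with at most the variable $v$ free), $\mathrm{Ct}(x)$ (closed term), $\mathrm{Val}(x,y)$ (closed term with value $y$) and $\mathrm{Eq}(x,y)$ (closed terms with equal values). The \emph{normal form} of a formula is obtained by replacing each maximal closed term by the numeral of its value. The formula $x\approx y$ says that $x,y$ are sentences with the same normal form.

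A \emph{$\B$-order} is an $\La$-definable pair $(V,<_V)$ such that $\B$ proves that $<_V$ is a strict linear order on $V$, and proves transfinite induction along it for every $\La$-formula with parameters.

\begin{dfn}[$\ACT$]
The initial sequents of $\ACT[\B]$ are
\begin{align*}
&(\mathrm{id})&&\vphi\Ra\vphi\\
&(\mathrm{base})&&\Gamma,\text{ for $\La$-formulas $\Gamma$ with }\B\vdash\textstyle\bigvee\Gamma\\
&(\mathrm{eq})&&s=t,\vphi(s)\Ra\vphi(t)\\
&(\mathrm{dist})&&\vphi\wedge(\psi\vee\chi)\Ra(\vphi\wedge\psi)\vee(\vphi\wedge\chi)
\end{align*}
and the following \emph{truth axioms}, for $\circ\in\{\otimes,\parr,\wedge,\vee\}$ and $Q\in\{\forall,\exists\}$:
\begin{align*}
&(\T1)&&\Ra\T\corn{\vphi(\dot{\vec x})}\lra\vphi(\vec x)\\
&(\T2)&&\Sent(x)\Ra\T(\dot\neg x)\lra\neg\T x\\
&(\T3)&&\Sent(x)\wedge\Sent(y)\Ra\T(x\mathbin{\dot\circ}y)\lra(\T x\circ\T y)\\
&(\T4)&&\mathrm{Fml}(x,v)\Ra\T(\dot Qvx)\lra Qy\,\T(\mathrm{sub}(x,v,y))\\
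&(\T5)&&\mathrm{Ct}(x)\wedge\mathrm{Ct}(y)\Ra\T(x\mathbin{\dot=}y)\lra\mathrm{Eq}(x,y)\\
&(\T6)&&\mathrm{Val}(x,y)\Ra\T(\dot\T x)\lra\T y\\
&(\T7)&&x\approx y\Ra\T x\lra\T y\\
&(\T8)&&\neg\Sent(x)\Ra\T x\lra0\neq0 .
\end{align*}
The logical rules are
\begin{gather*}
\frac{\Gamma}{\Gamma,\Delta}\,(\mathrm w)\qquad
\frac{\Gamma,\vphi\quad\ \Delta,\neg\vphi}{\Gamma,\Delta}\,(\mathrm{cut})\qquad
\frac{\Gamma,\vphi\quad\ \Delta,\psi}{\Gamma,\Delta,\vphi\otimes\psi}\,(\otimes)\qquad
\frac{\Gamma,\vphi,\psi}{\Gamma,\vphi\parr\psi}\,(\parr)\\[1ex]
\frac{\Gamma,\vphi\quad\ \Gamma,\psi}{\Gamma,\vphi\wedge\psi}\,(\wedge)\qquad
\frac{\Gamma,\vphi_i}{\Gamma,\vphi_0\vee\vphi_1}\,(\vee)\qquad
\frac{\Gamma,\vphi(y)}{\Gamma,\forall x\vphi}\,(\forall)\qquad
\frac{\Gamma,\vphi(t)}{\Gamma,\exists x\vphi}\,(\exists)
\end{gather*}
with $y$ not free in the conclusion of $(\forall)$. In $(\mathrm w)$, $\Delta$ may be empty. The induction rules are
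\[
\frac{\vphi(x)\Ra\vphi(\mathrm Sx)}{\vphi(0)\Ra\vphi(t)}\,(\mathrm{ind})\qquad\qquad
\frac{x\in V,\ \vphi^{<}(x),\ldots,\vphi^{<}(x)\Ra\vphi(x)}{t\in V\Ra\vphi(t)}\,(\mathrm{ti}).
\]
Here $V$ is any $\B$-order, $\vphi^{<}(x)$ is $\forall y(y<_Vx\to\vphi(y))$, and any number of copies of it may occur. Throughout, $\vphi,\psi,\chi$ are arbitrary formulas of $\La_\T$, possibly with parameters.
\end{dfn}

By $(\T2)$ and $(\T3)$, truth also commutes with $\to$. The next lemma collects what we need about reasoning in $\ACT[\B]$.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item[(i)] Provably equivalent formulas are interchangeable in all contexts. In particular, $\T$ is transparent.
\item[(ii)] Suppose $\Bv(\vphi)$ is derivable, as it is for every $\La$-formula. Then $\Gamma$ follows from $\Gamma,\vphi$ and $\Gamma,\neg\vphi$, and $\Gamma,\vphi$ follows from $\Gamma,\vphi,\vphi$.
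\item[(iii)] From $\gamma\wedge\vphi(x)\Ra\vphi(\mathrm Sx)\vee\delta$ one obtains $\gamma\wedge\vphi(0)\Ra\vphi(t)\vee\delta$, for any $\gamma,\delta$ in which $x$ is not free.
\item[(iv)] For every formula $F(P,\vec x)$ with an additional predicate $P$ there is a formula $h(\vec x)$ such that $h(\vec x)\lra F(h,\vec x)$ is derivable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is by induction on the context. For (ii), apply $(\wedge)$ and cut against $\Bv(\vphi)$. Contraction is the special case in which the second premiss is $\Gamma,\vphi,\neg\vphi$. For (iii), apply (ind) to $(\gamma\wedge\vphi(x))\vee\delta$; the step follows by (dist).

For (iv), let the term $s(z,\vec x)$ denote the result of substituting the numerals of $z,\vec x$ for the corresponding variables in the formula coded by $z$. Let $G(z,\vec x)$ be $F$ with each $P(\vec t\,)$ replaced by $\T s(z,\vec t\,)$, and put $h(\vec x):=G(\corn{G},\vec x)$. Since $\PA$ proves $s(\corn G,\vec x)=\corn{h(\dot{\vec x})}$, the claim follows from (eq), $(\T1)$ and (i).
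\end{proof}

\begin{remark}
Part (iii) is the induction rule of $\mathsf{PKF}$, with its arbitrary side formulas. As there, induction has to be a rule, for the axiom $\vphi(0),\forall x(\vphi(x)\to\vphi(\mathrm Sx))\Ra\vphi(t)$ restores contraction (cf.\ \cite{Gho}). To see this, let $\vphi(x)$ be $(x=0\vee\chi)\otimes(x\le1\vee\chi)$. One copy of $\chi$ yields the induction step, so the axiom gives $\chi\Ra\chi\otimes\chi$. The Liar then makes the theory inconsistent.
\end{remark}

\begin{remark}
If $x\in y$ is defined as $\T(\mathrm{sub}(y,\corn{v_0},x))$, then $(\T1)$ gives $\exists y\forall x(x\in y\lra\vphi)$ for every $\vphi$ in which $y$ is not free. Theorem \ref{thm:main} therefore also covers Gri\v{s}in's unrestricted comprehension together with induction.
\end{remark}

\section{Infinitary rules and the reduction lemma}\label{sec:red}

In this section all formulas are sentences in normal form, and we normalize tacitly after each substitution. Let $[n]$ be the normal form of the sentence with code $n$, or $0\neq0$ if $n$ codes no sentence. The following sentences are \emph{conjunctive}, and we write $\vphi\simeq\bigwedge_i\vphi_i$ to display their \emph{components}:
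\begin{itemize}
\item a true arithmetical literal, with no components;
\item $\T\bar n$, with the single component $[n]$;
\item $\vphi_0\wedge\vphi_1$, with components $\vphi_0,\vphi_1$;
\item $\forall x\psi$, with components $\psi(\bar n)$ for all $n$.
\end{itemize}
The negation of such a sentence is \emph{disjunctive}: $\neg\vphi\simeq\bigvee_i\neg\vphi_i$. Every sentence is conjunctive, disjunctive, or has main connective $\otimes$ or $\parr$.

\begin{dfn}[The infinitary calculus]
The calculus has (id), (dist), (w), (cut), $(\otimes)$, $(\parr)$, and
\[
\frac{\Gamma,\vphi_i\quad\text{for all }i}{\Gamma,\vphi}\ \ (\vphi\simeq\textstyle\bigwedge_i\vphi_i)
\qquad\qquad
\displaystyle\frac{\Gamma,\vphi_i\quad\text{for some }i}{\Gamma,\vphi}\ \ (\vphi\simeq\textstyle\bigvee_i\vphi_i).
\]
We call these rules $(\bigwedge)$ and $(\bigvee)$. The calculus \emph{with confinement} also has (conf). Initial sequents count as inferences without premisses.
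\end{dfn}

As a one-sided sequent, (conf) has the form $\vphi\wedge\exists x\psi\Ra\exists x(\vphi\wedge\psi)$. Both it and (dist) can thus be written as
\begin{equation}\label{eq:dist}
\neg\pi,\rho\qquad\text{where }\pi=\vphi\wedge\psi,\quad\psi\simeq\textstyle\bigvee_i\psi_i,\quad\rho\simeq\bigvee_i(\vphi\wedge\psi_i).
\end{equation}
The index $i$ takes two values in (dist) and infinitely many in (conf).

Let $W$ be a nonempty well-order. The \emph{weights} are the elements of $\omega^W$, that is, the finite sums $\omega^{a_1}+\dots+\omega^{a_n}$ with $a_1\ge\dots\ge a_n$ in $W$, ordered lexicographically. The operation $+$ on weights is always the natural sum. It is commutative, associative and strictly monotone. The least nonzero weight is called $1$, and any finite sum of weights $\omega^b$ with $b<a$ is below $\omega^a$.

An inference is \emph{correctly weighted} if nonzero weights $\alpha_i$ are attached to its premisses, a nonzero weight $\alpha$ is attached to its conclusion, and
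\begin{itemize}
\item $\alpha_0+\alpha_1\le\alpha$ for (cut);
\item $\alpha_0+\alpha_1<\alpha$ for $(\otimes)$;
\item $\alpha\ge2$ for (dist) and (conf);
\item $\alpha_i<\alpha$ for all $i$, in every other case.
\end{itemize}

\begin{dfn}
A relation $\vdash^\alpha\Gamma$ between weights and sequents is a \emph{weighted system} if the following hold.
\begin{enumerate}
\item[(S1)] If $\vdash^\alpha\Gamma$, then $\Gamma$ with weight $\alpha$ is the conclusion of a correctly weighted inference whose premisses all satisfy $\vdash$ at their weights.
\item[(S2)] $\vdash$ is closed under correctly weighted inferences with finitely many premisses.
\end{enumerate}
For the calculus with confinement, we require (S2) for all correctly weighted inferences, including the $\omega$-rule.
\end{dfn}

The difference in (S2) is what will separate Theorem \ref{thm:main} from Theorem \ref{thm:conf}. Write $\vdash^{<\alpha}\Gamma$ if $\vdash^\beta\Gamma$ for some $\beta<\alpha$. Call a sentence $\vphi$ \emph{canonical at $\alpha$} if one of the following holds:
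\begin{itemize}
\item $\vphi\simeq\bigwedge_i\vphi_i$ and $\vdash^{<\alpha}\vphi_i$ for all $i$;
\item $\vphi\simeq\bigvee_i\vphi_i$ and $\vdash^{<\alpha}\vphi_i$ for some $i$;
\item $\vphi=\psi\otimes\chi$, and $\vdash^\beta\psi$ and $\vdash^\gamma\chi$ for some $\beta,\gamma$ with $\beta+\gamma<\alpha$;
\item $\vphi=\psi\parr\chi$ and $\vdash^{<\alpha}\psi,\chi$.
\end{itemize}
A sentence canonical at $\alpha$ is canonical at every larger weight.

\begin{lemma}[Reduction]\label{lem:red}
In a weighted system, if $\vdash^\alpha\Delta$ and $\Delta$ has at most one member, then $\Delta$ consists of a sentence canonical at $\alpha$. In particular, the empty sequent has no weight.
\end{lemma}

\begin{proof}
The main induction is on $\alpha$. By a side induction on $\beta$ we prove:
\begin{quote}
$(*)$ Suppose that $\Delta$ has at most one member, that $\vdash^\beta\Delta,\vphi_1,\ldots,\vphi_n$, that $\vdash^{\gamma_j}\neg\vphi_j$ for $1\le j\le n$, and that $\beta+\sum_j\gamma_j\le\alpha$. Then $\Delta$ consists of a sentence canonical at $\alpha$.
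\end{quote}
The lemma is the case $n=0$, $\beta=\alpha$. Since $\beta\neq0$, each $\gamma_j$ is below $\alpha$, so $\neg\vphi_j$ is canonical at $\gamma_j$ by the main hypothesis. By the main hypothesis again, it suffices to obtain $\vdash^{<\alpha}\Delta$. To \emph{discharge} $\vphi_j$ from a sequent is to cut it against $\neg\vphi_j$; by (S2) this is possible and adds $\gamma_j$ to the weight. We distinguish cases according to the inference that (S1) provides for $\vdash^\beta\Delta,\vphi_1,\ldots,\vphi_n$.

\emph{Weakening.} Discharge the $\vphi_j$ that occur in the premiss. This gives $\vdash^{<\alpha}\Delta'$ for some $\Delta'\subseteq\Delta$. By the main hypothesis $\Delta'$ is nonempty, so $\Delta'=\Delta$.

\emph{Identity.} At least one of the two formulas is among the $\vphi_j$, say $\vphi_1$. The other is $\neg\vphi_1$, which has weight $\gamma_1$. Either it forms $\Delta$, or it is $\vphi_2$ and we discharge it. In both cases $\vdash^{<\alpha}\Delta$.

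\emph{Distribution and confinement.} Use the notation of \eqref{eq:dist}. Again one of $\neg\pi,\rho$ is, say, $\vphi_1$. We show that the other has weight $\gamma_1+1$. As $\beta\ge2$, we can then conclude as for identity.

If $\vphi_1=\neg\pi$, then $\pi$ is canonical at $\gamma_1$, so $\vdash^{<\gamma_1}\vphi$ and $\vdash^{<\gamma_1}\psi$. The main hypothesis gives $\vdash^{<\gamma_1}\psi_i$ for some $i$. Hence $\vdash^{\gamma_1}\vphi\wedge\psi_i$, and $\vdash^{\gamma_1+1}\rho$.

If $\vphi_1=\rho$, then $\neg\rho$ is canonical at $\gamma_1$, so $\vdash^{<\gamma_1}\neg\vphi\vee\neg\psi_i$ for every $i$. By the main hypothesis, either $\vdash^{<\gamma_1}\neg\vphi$, or else $\vdash^{<\gamma_1}\neg\psi_i$ for every $i$. In the second case $(\bigwedge)$ gives $\vdash^{\gamma_1}\neg\psi$. In both cases $(\bigvee)$ gives $\vdash^{\gamma_1+1}\neg\pi$. This use of $(\bigwedge)$ has two premisses for (dist) and infinitely many for (conf), so (S2) covers it.

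\emph{Cut.} The premisses are $\vdash^{\beta_0}\Gamma_0,\chi$ and $\vdash^{\beta_1}\Gamma_1,\neg\chi$, with $\beta_0+\beta_1\le\beta$. By symmetry we may assume that $\Delta$ lies in $\Gamma_0$. Discharge all of $\Gamma_1$ from the second premiss. This gives $\vdash^{\gamma}\neg\chi$, where $\gamma$ is $\beta_1$ plus the $\gamma_j$ used. Now apply the side hypothesis to the first premiss, counting $\chi$ among the formulas to be discharged. This is allowed because $\beta_0<\beta$ and the total weight has not increased.

\emph{A logical rule whose principal formula is the member of $\Delta$.} Discharge the $\vphi_j$ from the premisses. For $(\bigwedge)$, $(\bigvee)$ and $(\parr)$, each resulting weight is below $\beta+\sum_j\gamma_j$. For $(\otimes)$, each $\vphi_j$ occurs in just one premiss, so the sum of the two resulting weights is below $\beta+\sum_j\gamma_j$. Thus the principal formula is canonical at $\alpha$.

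\emph{A logical rule whose principal formula is $\vphi_1$.} We use that $\neg\vphi_1$ is canonical at $\gamma_1$. If $\vphi_1$ is conjunctive or disjunctive, there is a component $\chi$ of $\vphi_1$ with
\[
\vdash^{<\beta}\Delta,\chi,\vphi_2,\ldots,\vphi_n\qquad\text{and}\qquad\vdash^{<\gamma_1}\neg\chi ,
\]
since one side supplies some component and the other supplies all. Cut on $\chi$. If $\vphi_1$ is $\psi\otimes\chi$ or $\psi\parr\chi$, the inference and canonicity together supply three sequents, with weights summing to less than $\beta+\gamma_1$. Join them by cuts on $\psi$ and $\chi$. In every case we obtain $\vdash^{<\beta+\gamma_1}\Delta,\vphi_2,\ldots,\vphi_n$, and discharging gives $\vdash^{<\alpha}\Delta$.
\end{proof}

\begin{remark}\label{rem:formal}
The proof never refers to the complexity of a sentence, so no measure of applications of truth rules is needed. It uses only ordinary induction and transfinite induction along $\omega^W$, for formulas built arithmetically from $\vdash$. It can therefore be carried out in any extension of $\PA$ that proves these instances of induction, together with (S1) and (S2).
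\end{remark}

\section{Conservativity}\label{sec:cons}

The base theory cannot define full infinitary derivability, which would yield a definition of arithmetical truth. We show that it can define a weighted system large enough for any one finite derivation. Classes are given by $\La$-formulas, and claims about them are to be proved in $\B$.

The $\B$-orders include the finite orders. They are closed under sums and under lexicographic products $V\times\{0,\ldots,k\}$. By Gentzen's jump argument \cite{Gen}, if $W$ is a $\B$-order then so is $\omega^W$.

For a class $X$ of sequents of sentences, let $X^+$ be the class of conclusions of single inferences with all premisses in $X$. Here we allow the inferences of the infinitary calculus, and also the \emph{chain rule}
\[
\frac{\vphi_0\Ra\vphi_1\quad\ \vphi_1\Ra\vphi_2\quad\cdots\quad\vphi_{n-1}\Ra\vphi_n}{\vphi_0\Ra\vphi_n}\qquad(n\ge1).
\]
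The operation is monotone, and $X\subseteq X^+$ by (w). For each fixed $k$, its $k$-th iterate $X^{(k)}$ is definable if $X$ is.

\begin{dfn}
A \emph{ranking} consists of a nonempty $\B$-order $W$ and a definable family $(D_a)_{a\in W}$ of classes such that $\B$ proves $D_a\subseteq(D_{<a})^+$ for all $a\in W$. Here $D_{<a}=\bigcup_{b<a}D_b$. A class $X$ is \emph{certified} if $\B$ proves $X\subseteq\bigcup_aD_a$ for some ranking.
\end{dfn}

\begin{lemma}\label{lem:cons}
Work in the calculus without confinement. If $X$ is certified, then $\B$ proves that the empty sequent is not in $X$.
\end{lemma}

\begin{proof}
Take a ranking that certifies $X$, and use weights in $\omega^W$. Define $\vdash^\alpha\Gamma$ to mean that there is a \emph{finite} tree of weighted sequents, with $\Gamma$ at weight $\alpha$ at its root, in which every node is either
\begin{enumerate}
\item[(a)] the conclusion of a correctly weighted inference whose premisses are its children, or
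\item[(b)] a leaf carrying some $\Sigma\in D_a$ with weight $\omega^a+\omega^a$.
\end{enumerate}
This relation is definable in $\La$. Condition (S2) holds by joining trees. Condition (S1) is immediate when the root is of kind (a).

Suppose the root is of kind (b). Then $\Sigma$ follows by one inference from members of classes $D_b$ with $b<a$, and these have weights $\omega^b+\omega^b$. Any finite sum of such weights is below $\omega^a$, and $\omega^a+\omega^a\ge2$. So an inference of the infinitary calculus is correctly weighted. For a chain with $n\ge2$, combine the first $n-1$ premisses into a finite tree of cuts. Then $\Sigma$ follows from this and the last premiss by a correctly weighted cut. A chain with $n=1$ is an instance of (w).

Thus $\B$ proves that $\vdash$ is a weighted system in which every member of $X$ has a weight. Since $\omega^W$ is a $\B$-order, Lemma \ref{lem:red} is available in $\B$ by Remark \ref{rem:formal}.
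\end{proof}

\begin{lemma}\label{lem:stack}
The empty class is certified, and so is the union of two certified classes. Suppose that $X$ is certified, $V$ is a $\B$-order, $(Y_v)_{v\in V}$ is a definable family, and for some fixed $k$
\[
\B\vdash\ \forall v\in V\ \ Y_v\subseteq(X\cup Y_{<v})^{(k)} .
\]
Then $X\cup\bigcup_vY_v$ is certified. In particular $X^{(k)}$ is certified for each $k$.
\end{lemma}

\begin{proof}
For a union, place one ranking after the other. For the main claim, extend a ranking for $X$ by new ranks $(v,j)\in V\times\{0,\ldots,k\}$, ordered lexicographically above the old ones. Put $D_{(v,j)}:=(X\cup Y_{<v})^{(j)}$. For $j>0$ the ranking condition holds by definition. A member of $D_{(v,0)}$ lies in $X$ or in $D_{(u,k)}$ for some $u<v$, so it already has a lower rank and (w) applies. For the last claim take $V$ to be a single point.
\end{proof}

\begin{lemma}\label{lem:true}
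For every $\La$-formula $\theta(\vec x)$ there is $k$ such that $\B$ proves: for all $\vec c$, if $\theta(\vec c\,)$, then the sentence obtained from $\theta$ by substituting the numerals of $\vec c$ is, as a sequent, in $\emptyset^{(k)}$.
\end{lemma}

\begin{proof}
By induction on $\theta$. A true literal follows by $(\bigwedge)$ from no premisses. For $\wedge,\forall,\otimes$ all immediate instances are true, and for $\vee,\exists$ one is; apply the corresponding rule. For $\parr$, weaken a true disjunct and apply $(\parr)$.
\end{proof}

A \emph{closed instance} of a sequent is obtained by substituting numerals for its free variables and normalizing.

\begin{lemma}[Embedding]\label{lem:emb}
If $\ACT[\B]$ derives $\Gamma$, then the class of closed instances of $\Gamma$ is certified. The same holds if confinement is added to both calculi.
\end{lemma}

\begin{proof}
By induction on the derivation, using Lemma \ref{lem:stack}. For initial sequents we show that all closed instances lie in $\emptyset^{(k)}$ for some fixed $k$.

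This is immediate for (id), (dist) and (conf). For (base), $\B$ proves that some member of each closed instance is true, so Lemma \ref{lem:true} and (w) apply. An instance of (eq) is a weakening either of a true literal or of an identity.

Consider a truth axiom $\theta\Ra\sigma\lra\sigma'$. If the instance of $\theta$ is false, use Lemma \ref{lem:true} and (w). If it is true, we derive $\sigma\Ra\sigma'$ and $\sigma'\Ra\sigma$, and finish by $(\parr)$, $(\bigwedge)$ and (w). For $(\T5)$ and $(\T8)$, either both of $\sigma,\sigma'$ or both of their negations are derivable in a fixed number of steps, using Lemma \ref{lem:true}. In the other cases we start from (id) for the sentences coded. For example, for $(\T4)$ with $Q=\forall$, we have successively
\begin{align*}
&\psi(\bar n)\Ra\psi(\bar n),\qquad
\forall v\psi\Ra\psi(\bar n),\qquad
\forall v\psi\Ra\T\corn{\psi(\bar n)}\qquad\text{for all }n,\\
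&\forall v\psi\Ra\forall y\,\T(\mathrm{sub}(\corn\psi,\corn v,y)),\qquad
\T\corn{\forall v\psi}\Ra\forall y\,\T(\mathrm{sub}(\corn\psi,\corn v,y)).
\end{align*}
For $(\T3)$ with $\circ=\otimes$, we pass from $\psi\Ra\T\corn\psi$ and $\chi\Ra\T\corn\chi$ to $\psi\otimes\chi\Ra\T\corn\psi\otimes\T\corn\chi$, and then introduce $\T$ on the left. The converse directions and the other connectives are analogous. In $(\T1)$, $(\T2)$, $(\T6)$ and $(\T7)$, the two sides unfold to the same sentence in at most two steps. The number of steps never depends on the sentences coded, because (id) holds for all sentences.

For the rules, let $X$ be a certified class containing the closed instances of the premisses. For a logical rule, the closed instances of the conclusion lie in $X^+$. (Variables occurring only in premisses, other than eigenvariables, are set to $0$.) For (ind), a closed instance $\vphi(0)\Ra\vphi(\bar n)$ is an identity or follows by the chain rule, so it too lies in $X^+$.

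For (ti), let $Y_v$ consist of the one-member sequents $\vphi(\bar v)$, for all values of the parameters. Fix $v\in V$ and the parameters. For each $n$, either $n<_Vv$ and $\vphi(\bar n)\in Y_{<v}$, or else Lemma \ref{lem:true} applies to $\neg(\bar n<_V\bar v)$. Hence (w), $(\parr)$ and $(\bigwedge)$ give $\vphi^{<}(\bar v)$ from $Y_{<v}$ in a fixed number of steps. Cut it against each copy in the premiss, and cut the true sentence $\bar v\in V$. This shows $Y_v\subseteq(X\cup Y_{<v})^{(k)}$ for a fixed $k$, so $\bigcup_vY_v$ is certified. A closed instance of the conclusion is a weakening of a member of this class or of a true sentence $\neg(\bar v\in V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\ACT[\B]$ derives the $\La$-sentence $\theta$. By Lemma \ref{lem:emb}, the class $X$ whose only member is the sequent $\theta$ is certified. By Lemma \ref{lem:true} there is $k$ such that $\B$ proves: if $\neg\theta$, then the sequent $\neg\theta$ is in $X^{(k)}$. In that case a cut puts the empty sequent in $X^{(k+1)}$. But $X^{(k+1)}$ is certified, so by Lemma \ref{lem:cons}, $\B$ proves that this does not happen. Hence $\B\vdash\theta$.
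\end{proof}

\begin{remark}
The argument does not depend on the quantifiers ranging over numbers. Over $\mathsf{ZF}$, use a constant for each set in place of numerals, give $\forall x\psi$ one component for each set, and replace (ind) by (ti) along $\omega$. The ordinals form a $\mathsf{ZF}$-order, so (ti) yields an $\in$-induction rule for all formulas. The same proof shows that the resulting theory is conservative over $\mathsf{ZF}$. (Separation and replacement are not extended to formulas containing $\T$.)
\end{remark}

\section{Extension with confinement}\label{sec:conf}

Let $\prec$ be a standard primitive recursive ordering of the natural numbers of type $\varepsilon_0$. For $\alpha<\varepsilon_0$ and an arithmetical formula $F(P,a,n)$ with one additional binary predicate $P$, let $\mathsf H_{\alpha,F}$ be the following classical theory. It extends $\PA$ by a binary predicate $H$, induction for all formulas, and the axiom
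\[
\forall a\prec\alpha\ \forall n\,\bigl(H(a,n)\lra F(H_{\prec a},a,n)\bigr),\qquad\text{where }H_{\prec a}(b,m):=b\prec a\wedge H(b,m).
\]
We say that $\mathsf H_{<\lambda}$ proves an $\La$-sentence if some $\mathsf H_{\alpha,F}$ with $\alpha<\lambda$ does. This is the first-order form of arithmetical comprehension iterated below $\lambda$. For $\lambda=\omega^\omega$ and $\lambda=\varepsilon_0$ it has the arithmetical theorems of ramified truth below $\lambda$. These are the arithmetical theorems of $\mathsf{PKF}$ when $\lambda=\omega^\omega$ \cite{HH}, and of $\mathsf{KF}$ when $\lambda=\varepsilon_0$ \cite{Fef}. These known equivalences serve only to name the bounds. Theorem \ref{thm:conf} thus follows from the next two lemmata.

\begin{lemma}[Upper bounds]
Every $\La$-sentence derivable in $\ACT^c_0$ is provable in $\mathsf H_{<\omega^\omega}$. Every $\La$-sentence derivable in $\ACT^c_{\varepsilon_0}$ is provable in $\mathsf H_{<\varepsilon_0}$.
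\end{lemma}

\begin{proof}
Let $\theta$ be derivable, and let $\lambda$ be the bound claimed. As in the proof of Theorem \ref{thm:main}, there is a ranking $(D_a)_{a\in W}$, now for the calculus with confinement, such that $\PA$ proves: if $\neg\theta$, then the empty sequent is in some $D_a$.

Inspect the construction of $W$ in Lemmata \ref{lem:stack} and \ref{lem:emb}. It is a finite sum of finite orders and of orders $V\times\{0,\ldots,k\}$, with $V$ used in (ti). So $W$ is finite for $\ACT^c_0$. For $\ACT^c_{\varepsilon_0}$ it is provably isomorphic to a proper initial segment of $\prec$. In both cases $\omega^W$ is provably isomorphic to the segment below some $\mu<\lambda$.

Define $\vdash^\alpha\Gamma$ by recursion on $\alpha<\mu$. It holds if $\Gamma$ with weight $\alpha$ is the conclusion of a correctly weighted inference, with any number of premisses, all of which satisfy $\vdash$ at their weights. All premisses have weights below $\alpha$, and the clause is arithmetical. So $\vdash$ is given by the predicate $H$ of some $\mathsf H_{\mu,F}$. By definition it satisfies (S1), and (S2) for all inferences.

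The theory $\mathsf H_{\mu,F}$ proves transfinite induction below $\varepsilon_0$ for all its formulas \cite{Gen}. By induction on $a$ it proves that every member of $D_a$ has weight $\omega^a+\omega^a$; the weights are checked as in Lemma \ref{lem:cons}. It also proves Lemma \ref{lem:red} for $\vdash$. So it proves that no $D_a$ contains the empty sequent, and hence it proves $\theta$.
\end{proof}

\begin{lemma}[Lower bounds]
$\ACT^c_0$ derives every $\La$-sentence provable in $\mathsf H_{<\omega^\omega}$, and $\ACT^c_{\varepsilon_0}$ derives every $\La$-sentence provable in $\mathsf H_{<\varepsilon_0}$.
\end{lemma}

\begin{proof}
Call a formula with the additional predicate $P$ \emph{additive} if it is built from literals of $\La$ and of $P$ by $\wedge,\vee,\forall,\exists$. Distribution gives $\Bv(\vphi)\wedge\Bv(\psi)\Ra\Bv(\vphi\wedge\psi)$. Confinement gives
\[
\forall y\,\Bv(\vphi)\ \Ra\ \forall y(\exists y\neg\vphi\vee\vphi)\ \Ra\ \Bv(\forall y\vphi).
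\]
Moreover $\Bv(\neg\vphi)$ is equivalent to $\Bv(\vphi)$. By induction on an additive formula $G(P)$ we obtain, for $b,m$ not free in $\gamma$:
\begin{equation}\label{eq:biv}
\text{if }\gamma\Ra\Bv(p(b,m))\text{ is derivable, then so is }\gamma\Ra\Bv(G(p)).
\end{equation}
One copy of $\gamma$ suffices, since $(\wedge)$ shares its context.

Fix $\alpha$ and $F$, and write $F$ in additive form. By Lemma \ref{lem:basic}(iv) there is $h$ with
\[
h(a,n)\lra a\prec\alpha\wedge F(h_{\prec a},a,n).
\]
Put $\chi(a):=\forall n\,\Bv(h(a,n))$ and $K(a):=\forall b(b\prec a\to\chi(b))$. Distinguishing whether $b\prec a$, we derive $K(a)\Ra\Bv(h_{\prec a}(b,m))$. By \eqref{eq:biv},
\begin{equation}\label{eq:prog}
K(a)\Ra\chi(a).
\end{equation}
In $\ACT^c_{\varepsilon_0}$, the rule (ti) now gives $a\prec\alpha\Ra\chi(a)$.

In $\ACT^c_0$ we derive $K(a)\Ra K(a\dotplus\omega^j)$ for each $j$, where $\dotplus$ is the ordinary sum of notations. For $j=0$, use \eqref{eq:prog} and distinguish the cases $b\prec a$ and $b=a$. The claim for $j$ gives
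\[
K(a\dotplus\omega^j\cdot x)\Ra K(a\dotplus\omega^j\cdot\mathrm Sx),
\]
so (ind) gives $K(a)\Ra K(a\dotplus\omega^j\cdot x)$. Since $\PA$ proves that every $b\prec a\dotplus\omega^{j+1}$ lies below some $a\dotplus\omega^j\cdot x$, the claim for $j+1$ follows. Now $K$ holds trivially of the least notation. So for $\alpha<\omega^\omega$ we again obtain $a\prec\alpha\Ra\chi(a)$.

If $a\prec\alpha$ fails, then $\neg h(a,n)$. Hence $\Bv(h(a,n))$ is derivable outright, and by \eqref{eq:biv} so is $\Bv(G(h))$ for every additive $G$. By Lemma \ref{lem:basic}(ii) these formulas admit contraction, so they obey classical logic. By Lemma \ref{lem:basic}(iii), with $\gamma$ the induction step, they satisfy the induction axioms. Therefore replacing $H$ by $h$ turns every theorem of $\mathsf H_{\alpha,F}$ into a derivable formula, and it leaves $\La$-sentences unchanged.
\end{proof}

\section{Restricted initial sequents}\label{sec:gct}

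We now restore contraction and give up (id) instead. Sequents are finite \emph{sets}, so that $\otimes,\parr$ behave like $\wedge,\vee$. The calculus of \cite{Nic} corresponds, in one-sided notation, to the fragment of the following system with no induction and only the introduction rules for $(\T1)$.

\begin{dfn}[$\GCT$]
The only initial sequents of $\GCT[\B]$ are those of (base). Its rules are:
\begin{enumerate}
\item[(a)] weakening, cut, and the classical rules for connectives and quantifiers;
\item[(b)] from $\Gamma,s=t$ and $\Gamma,\vphi(s)$ infer $\Gamma,\vphi(t)$;
\item[(c)] for each truth axiom $\theta\Ra\sigma\lra\sigma'$, with any terms substituted for its variables, the \emph{introduction rules}
\[
\frac{\Gamma,\theta\quad\ \Gamma,\sigma'}{\Gamma,\sigma}\qquad\qquad\frac{\Gamma,\theta\quad\ \Gamma,\neg\sigma'}{\Gamma,\neg\sigma}
\]
and the \emph{elimination rules}, in which $\sigma$ and $\sigma'$ are exchanged (for $(\T1)$, $\theta$ is $0=0$);
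\item[(d)] for every $\B$-order $V$, and $x$ not free in $\Gamma$, the induction rules
\[
\frac{\Gamma,\vphi(0)\quad\ \Gamma,\neg\vphi(x),\vphi(\mathrm Sx)}{\Gamma,\vphi(t)}\qquad\qquad
\frac{\Gamma,\neg(x\in V),\neg\vphi^{<}(x),\vphi(x)}{\Gamma,\neg(t\in V),\vphi(t)} .
\]
\end{enumerate}
\end{dfn}

The base case has to be a premiss. Otherwise the formula $x\neq0\vee\chi$, with $t=0$, would yield $\chi\Ra\chi$ for every $\chi$.

We define $\La$-formulas $\tau_n$, expressing that a sentence in normal form is true at stage $n$ of Kripke's construction \cite{Kri}. For this purpose count $\psi\otimes\chi$ as conjunctive and $\psi\parr\chi$ as disjunctive, with components $\psi,\chi$. No sentence satisfies $\tau_0$. A conjunctive sentence satisfies $\tau_{n+1}$ if all its components satisfy $\tau_n$, and a disjunctive sentence if some component does. For a formula $\vphi(\vec x)$, let $\tau_n\langle\vphi\rangle$ be the $\La$-formula, with free variables $\vec x$, saying that the corresponding closed instance of $\vphi$ satisfies $\tau_n$. By external induction on $n$ or on $\theta$, $\PA$ proves:
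\begin{enumerate}
\item[(F1)] $\tau_n$ implies $\tau_{n+1}$;
\item[(F2)] no sentence satisfies $\tau_n$ together with its negation;
\item[(F3)] for an $\La$-formula $\theta$, $\tau_n\langle\theta\rangle$ implies $\theta$, and conversely if $n$ is large enough.
\end{enumerate}

\begin{lemma}\label{lem:stage}
The following are equivalent, and they imply that $\ACT[\B]$ derives $\Gamma$.
\begin{enumerate}
\item[(i)] $\GCT[\B]$ derives $\Gamma$.
\item[(ii)] For some $n$, $\B$ proves $\bigvee_{\vphi\in\Gamma}\tau_n\langle\vphi\rangle$.
\item[(iii)] $\GCT[\B]$ derives $\Gamma$ without induction rules, without elimination rules, and with cuts on $\La$-formulas only.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i).

\emph{(i) implies (ii).} We use induction on the derivation. By (F1) we may take the same $n$ for all premisses. Initial sequents are covered by (F3). Weakening and (b) preserve $n$, and so does cut, by (F2). The logical rules pass from $n$ to $n+1$. For $(\forall)$, $\B$ argues that if no side formula satisfies $\tau_n$, then every instance does.

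For (c), assume $\theta$. Unfolding the definition of the stages at most twice shows that, if one of $\sigma,\sigma'$ is true at stage $n$, then the other is true at stage $n+c$, with $c$ fixed. The same holds for $\neg\sigma,\neg\sigma'$. For instance, $\T\corn{\psi\wedge\chi}$ and $\T\corn\psi\wedge\T\corn\chi$ are each true at stage $m+2$ exactly when $\psi$ and $\chi$ are true at stage $m$. For $(\T5)$ we also use (F3).

For (d), argue in $\B$ and suppose that no member of $\Gamma$ satisfies $\tau_n$. For the first rule we have $\tau_n\langle\vphi(0)\rangle$. By the second premiss and (F2), $\tau_n\langle\vphi(x)\rangle$ implies $\tau_n\langle\vphi(\mathrm Sx)\rangle$. Induction in $\B$ gives $\tau_n\langle\vphi(x)\rangle$ for all $x$. For the second rule, let $x\in V$ and suppose $\tau_n\langle\vphi(y)\rangle$ for all $y<_Vx$. By (F1)--(F3), neither $\neg(x\in V)$ nor $\neg\vphi^{<}(x)$ satisfies $\tau_n$. So the premiss gives $\tau_n\langle\vphi(x)\rangle$. Transfinite induction in $\B$ and (F3) complete the case.

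\emph{(ii) implies (iii).} We first derive, within the limits of (iii) and for all terms $t$,
\begin{equation}\label{eq:stage}
\tau_n([t])\Ra\T t\qquad\text{and}\qquad\tau_n(\neg[t])\Ra\nT t ,
\end{equation}
simultaneously by external induction on $n$. For $n=0$ both antecedents are refutable in $\B$. For $n+1$, distinguish cases according to what $t$ codes; this needs cuts on $\La$-formulas only.
\begin{itemize}
\item If $t$ codes no sentence, the first antecedent is false, and $(\T8)$ gives the second sequent. If it codes an equation, use $(\T5)$.
\item If $t=\dot\T x$ with $\mathrm{Val}(x,y)$, the antecedents give $\tau_n([y])$ and $\tau_n(\neg[y])$ respectively. Use the induction hypothesis and $(\T6)$.
\item If $t$ codes a negative literal, $(\T2)$ reduces the claim to the cases just treated.
\item If $t$ codes a compound sentence, each antecedent gives $\tau_n$ of all, or of some, of the relevant components. Use the induction hypothesis, the logical rule for the main symbol or its dual, and $(\T3)$ or $(\T4)$.
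\end{itemize}
In each case (b) replaces the displayed code by $t$.

Next we derive $\tau_n\langle\vphi\rangle\Ra\vphi$ by induction on $\vphi$. For $\La$-literals this is (F3), and for $\T t,\nT t$ it follows from \eqref{eq:stage} and (F1). For compound formulas, use (F1) and the logical rules. Finally, by (ii) the formulas $\tau_n\langle\vphi\rangle$, for $\vphi\in\Gamma$, form an initial sequent. Cutting each of them gives $\Gamma$.

\emph{(ii) implies derivability in $\ACT[\B]$.} In the derivations of \eqref{eq:stage} and of $\tau_n\langle\vphi\rangle\Ra\vphi$, every sequent consists of $\La$-formulas and at most one other formula. Case distinctions and contractions concern only $\La$-formulas, so they are available by Lemma \ref{lem:basic}(ii). A formula $\psi\parr\chi$ follows from either disjunct by weakening. The rules (b) and (c) follow from (eq) and the truth axioms. So these sequents are derivable in $\ACT[\B]$, and the final cuts need no contraction.
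\end{proof}

Theorem \ref{thm:gct} follows. Its conservativity claim is a consequence of Theorem \ref{thm:main}, and also directly of (ii) and (F3).

\section{Conclusion}

Compositional axioms and induction make truth non-conservative only with help from the logic. Restricting either of the two structural principles singled out in \cite{Nic} removes that help. The two restrictions are not on a par, however. With restricted initial sequents one obtains just the provable finite stages of Kripke's construction. Without contraction one obtains all of these, together with hypothetical reasoning about arbitrary truth ascriptions and the compositional laws as universally quantified theorems.

Conservativity has its price. $\ACT[\PA]$ does not prove that all theorems of $\PA$ are true, since by $(\T1)$ it would then prove the consistency of $\PA$. Whoever demands that generalization of a theory of truth will not be satisfied by it. But the demand does not follow from transparency, compositionality and the extension of the induction rule to truth. Section \ref{sec:conf} shows what is missing: the step from the bivalence of each instance to the bivalence of a universal sentence. Confinement supplies this step, and with it the whole strength of $\mathsf{PKF}$ or $\mathsf{KF}$.

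Two questions remain. We do not know whether $\ACT[\PA]$ gives significantly shorter proofs of arithmetical theorems than $\PA$. It would also be interesting to know whether natural logical laws, weaker than confinement, yield strengths strictly between those of Theorems \ref{thm:main} and \ref{thm:conf}.

\end{document}
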